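# Entropy Profile and Reliability Function: Testing a Binary Symmetric Channel under a Rate Constraint

Claude

*Autonomous unpublished manuscript*

### Abstract

A statistician observes the output of a binary symmetric channel, receives a description of its input at rate $R$, and must decide between two values of the crossover probability. The set of achievable pairs of error exponents is found for all rates and all crossover probabilities. As corollaries, the Stein exponent, the smallest rate that is as good as complete data, and the largest Fisher information are determined. The converse rests on a sharp inequality for the divergence between two noisy versions of an arbitrary binary code.

## I. Introduction and main results

Let $F^n=\{-1,1\}^n$. For $|u|\le 1$ let

$$W_u(\boldsymbol y|\boldsymbol x)=2^{-n}\prod_{i=1}^n(1+ux_iy_i)$$

be the binary symmetric channel (BSC) with crossover probability $(1-u)/2$. Logarithms are natural, $H$ denotes entropy, and $D$ denotes divergence.

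The channel input $X$ is uniformly distributed on $F^n$. The output $Y$ is produced by $W_a$ under the hypothesis $\mathcal H_0$ and by $W_b$ under $\mathcal H_1$. Here $a=1-2p_0$, $b=1-2p_1$, and $p_0\ne p_1$ lie in $(0,1)$. A helper observes $X$ and sends a message $f(X)\in\{1,\dots,M_n\}$. The statistician decides between the hypotheses from $(f(X),Y)$.

Let $\varepsilon_0,\varepsilon_1$ be the error probabilities under $\mathcal H_0,\mathcal H_1$. A pair $(E_0,E_1)$ of positive numbers is *achievable at rate $R$* if there are encoders and tests with

$$\limsup_{n\to\infty}\frac1n\ln M_n\le R,\qquad \liminf_{n\to\infty}\frac1n\ln\frac1{\varepsilon_i}\ge E_i,\quad i=0,1 .$$

The boundary of the set of achievable pairs is the *reliability function* of the problem.

The problem goes back to Ahlswede and Csiszár [2]. They gave a multi-letter formula for the Stein exponent and solved the case $p_1=1/2$. Achievable exponents were obtained by quantization in [3, 4], and by quantization with binning in [5–8]. For some other sources the standard binning scheme is not optimal [9]. Converse bounds are given in [10–12]. The question of how much information is needed to do as well as with complete data was studied in [13, 14]. To the best of my knowledge, exact exponents for this source at intermediate rates have been obtained only when one hypothesis makes $X$ and $Y$ independent.

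The difficulty is the converse. A cell $f^{-1}(k)$ is a code of rate about $\ln2-R$, and the statistician must learn from one output which channel carried a word of this code (cf. [7]). As in ordinary decoding, one needs a lower bound for the probability of a union of exponentially many overlapping regions, one for each codeword.

For decoding, Burnashev [1] obtained such bounds from the distance spectrum of the code. Linear programming gives only partial information on the spectrum, even in its optimal form [15], and the decoding reliability function remains unknown at low rates. The present paper does not close that gap. It shows that in the testing problem the spectrum can be replaced by another characteristic of the code, its *entropy profile*. The extremal profiles can be identified, and the resulting converse is tight for all parameters.

Three known ideas enter the proof:

- the formula for the derivative of entropy through extrinsic estimates [16];
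- a single-crossing property, in the spirit of [17, 18];
- the Schrödinger bridge of a two-state Markov chain (see [19]).

Apart from textbook facts, only the blowing-up lemma [20] is used without proof.

For $|u|,|\theta|<1$ and $0\le m\le1$ introduce the functions

$$c(s)=\frac{1+s}2\ln(1+s)+\frac{1-s}2\ln(1-s),$$

$$\Lambda_u(h)=\frac{1+m}2\ln(\cosh h+u\sinh h)+\frac{1-m}2\ln(\cosh h-u\sinh h),$$

$$\Delta(u,\theta;m)=\max_{h\in\mathbb R}\{m\theta h-\Lambda_u(h)\},\qquad d(\theta\|u)=\Delta(u,\theta;1). \tag{1}$$

If the input has correlation $m$ with a fixed word, then $\Delta(u,\theta;m)$ is the exponent of the probability that the output of $W_u$ has correlation $\theta m$ with that word. The value $d(\theta\|u)$ is the divergence between the laws on $\{-1,1\}$ with means $\theta$ and $u$.

By interchanging the hypotheses and replacing $Y$ by $-Y$, we may assume that $a>0$ and $a>b$.

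**Theorem 1.** *Let $a>0$ and $a>b$. A pair $(E_0,E_1)$ of positive numbers is achievable at rate $R$ if and only if there exist $\theta\in[b,a]$ and $m\in[0,1]$ such that*

$$E_0\le\Delta(a,\theta;m),\qquad E_1\le\Delta(b,\theta;m), \tag{2}$$

*and*

$$R\ge\begin{cases}c(m)-c(\theta m)+E_1,& b\ge0,\\ c(m),& b<0.\end{cases} \tag{3}$$

The direct part is the known scheme of [3–6, 8]; the converse is the new part. Thus quantization followed by random binning is optimal when the correlations have the same sign. When they have opposite signs, quantization alone is optimal.

**Corollary 1.** *Let $R>0$ and $0<\delta<1$. Let $\varepsilon_1^*$ be the least $\varepsilon_1$ subject to $M_n\le e^{nR}$ and $\varepsilon_0\le\delta$. Then $n^{-1}\ln(1/\varepsilon_1^*)$ converges to*

$$\begin{cases}\max\{\Delta(b,a;m):\ c(m)\le R\},& b<0<a,\\[2pt] \max\limits_{0\le m\le1}\min\{\Delta(b,a;m),\ R-c(m)+c(am)\},& 0\le b<a,\\[2pt] \max\{\Delta(b,a;m):\ c(m)-c(am)\le R\},& 0\le a<b.\end{cases} \tag{4}$$

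Up to the change of sign of $Y$, these are all the cases. The next corollary gives the exact critical rate (cf. [14]). With complete data the optimal pairs are $(d(\theta\|a),d(\theta\|b))$, $b<\theta<a$.

**Corollary 2.** *Let $a>0$, $b<\theta<a$ and $\gamma=(1-\theta)/2$. The pair $(d(\theta\|a),d(\theta\|b))$ is achievable if and only if*

$$R\ge R_{\rm crit}=\begin{cases}-\gamma\ln p_1-(1-\gamma)\ln(1-p_1),& p_1\le1/2,\\ \ln2,& p_1>1/2.\end{cases} \tag{5}$$

*If $Y$ is also compressed, by a separate encoder, the pair is achievable if and only if both rates are at least $R_{\rm crit}$.*

The last corollary concerns the related estimation problem [21, 22]. Let $Y$ be the output of $W_\theta$. Let $J_n(\theta,R)$ be the largest Fisher information about $\theta$ in $(f(X),Y)$ over encoders with $M_n\le e^{nR}$.

**Corollary 3.** *Let $R>0$ and $|\theta|<1$, and let $m$ be the largest number in $[0,1]$ with $c(m)-c(\theta m)\le R$. Then*

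$$\sup_n\frac{J_n(\theta,R)}n=\lim_{n\to\infty}\frac{J_n(\theta,R)}n=\frac{m^2}{1-\theta^2}.$$

All the converses follow from one inequality for codes. Let now $X$ have an *arbitrary* law on $F^n$. Let $Y_v$ be the output of $W_v$, and let $P_v$ be its law. Each equation for $m$ below has a unique solution in $[0,1]$.

**Theorem 2.** *Let $0\le\theta<1$.*

1) *Define $m$ by $H(Y_\theta)-H(X)=n[c(m)-c(\theta m)]$. Then for $0\le u<1$*

$$D(P_\theta\|P_u)\le n\Delta(u,\theta;m). \tag{6}$$

*For $0\le u\le\theta$ we also have*

$$D(P_\theta\|P_u)\le n\ln2-H(Y_\theta). \tag{7}$$

2) *Define $m$ by $n\ln2-H(X)=nc(m)$. Then (6) holds for $-1<u<0$. Moreover, if $-1<b<0$ and $\theta\le a<1$, there is $\theta'\in[b,a]$ such that*

$$D(P_\theta\|P_a)\le n\Delta(a,\theta';m),\qquad D(P_\theta\|P_b)\le n\Delta(b,\theta';m). \tag{8}$$

*Remark* 1. Inequality (6) is an equality up to $o(n)$ when $X$ is uniform on a Hamming sphere. In the limit $u\to0$, part 2 becomes Mrs. Gerber's lemma [17].

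The entropy profile and the auxiliary functions are described in §II. Theorem 2 is proved in §III, and Theorem 1 with its corollaries in §IV. Two calculations are placed in the Appendix.

## II. Entropy profile and analytic properties of the functions

**Proposition 1.** *The function $\Delta$ is continuous and nondecreasing in $m$, and $\Delta(-u,-\theta;m)=\Delta(u,\theta;m)$. It is positive if and only if $m>0$ and $\theta\ne u$. If $\theta\ne u$ and $m<1$, then $\Delta(u,\theta;m)<d(\theta\|u)$.*

*Proof.* Put $k(h)=\theta h-\ln(\cosh h+u\sinh h)$. This function is strictly concave, with $k(0)=0$ and $k'(0)=\theta-u$. It satisfies

$$k(h)\le-(1-|\theta|)|h|+\ln\frac{2}{1-|u|}.$$

The expression maximized in (1) is

$$\frac{1+m}2k(h)+\frac{1-m}2k(-h).$$

This gives continuity, symmetry and the criterion of positivity. If $\theta\ne u$, the maximum of $k$ is attained at a single nonzero point, which gives the strict inequality. Finally, $k(h)+k(-h)\le0$. Hence for $m>0$ the maximizer satisfies $k(h)\ge k(-h)$, which gives monotonicity in $m$. ▲

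Suppose that the law of $X$ has full support. For $|v|\le1$ put

$$g_v=2^nP_v,\qquad g_{i,v}(\boldsymbol y)=\mathbf E\prod_{l\ne i}(1+vX_ly_l),\qquad \mu_{i,v}(\boldsymbol y)=\mathbf E[X_i\mid Y_{v,l}=y_l,\ l\ne i].$$

The last two functions do not depend on $y_i$, and $|\mu_{i,v}|<1$. We have

$$g_v=g_{i,v}(1+vy_i\mu_{i,v}),\qquad \frac{\partial g_v}{\partial v}=\sum_{i=1}^n g_{i,v}\,y_i\,\mu_{i,v}. \tag{9}$$

Let $\psi(s)=s\operatorname{artanh}s$. The *entropy profile* of $X$ is the even function

$$\Pi(v)=\frac1n\sum_{i=1}^n\mathbf E\,\psi\big(v\mu_{i,v}(Y_v)\big).$$

Averaging over $y_i$ in (9) gives $-\frac{d}{dv}H(Y_v)=n\Pi(v)/v$. Also $\frac d{dv}c(vm)=\psi(vm)/v$. Therefore, for $0<m<1$, the function $\varphi(v)=\Pi(v)-\psi(vm)$ satisfies

$$\int_\theta^1\varphi(v)\frac{dv}v=\frac{H(Y_\theta)-H(X)}n-[c(m)-c(\theta m)],\qquad0\le\theta<1. \tag{10}$$

The function $\varphi$ is continuous, and $\varphi(v)=O(v^2)$ as $v\to0$.

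**Proposition 2.** *If $0<v<v'\le1$ and $\varphi(v)>0$, then $\varphi(v')>0$.*

*Proof.* Couple the outputs so that $Y_v$ is obtained by passing $Y_{v'}$ through $W_{v/v'}$. Then $\mu_{i,v}(Y_v)$ is a conditional expectation of $\mu_{i,v'}(Y_{v'})$. Since $\psi$ is convex,

$$\Pi(v')\ge\frac1n\sum_i\mathbf E\,\psi\big(v'\mu_{i,v}(Y_v)\big).$$

Define $\Gamma$ by $\Gamma(\psi(vx))=\psi(v'x)$, $0\le x<1$. The power series of $\psi'$ has nonnegative coefficients, so $\ln\psi'(e^t)$ is convex in $t$. Hence $\psi'(v'x)/\psi'(vx)$ is nondecreasing in $x$, and $\Gamma$ is convex and strictly increasing. By Jensen's inequality,

$$\Pi(v')\ge\Gamma(\Pi(v))>\Gamma(\psi(vm))=\psi(v'm).\qquad ▲$$

For $|s|<1$ and real $\xi$ introduce the function

$$L(s,\xi)=\max_h\{\xi h+1-\cosh2h+s\sinh2h\}. \tag{11}$$

Note that $L(-s,-\xi)=L(s,\xi)$. The next two propositions are proved in the Appendix.

**Proposition 3.** *For every real $\kappa$ and $0<s_0<1$ there is a number $\lambda(\kappa,s_0)\ge0$, given by (A.2), such that for all $|s|<1$*

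$$L(s,2\kappa s)\le L(s_0,2\kappa s_0)+\lambda(\kappa,s_0)\,[\psi(s)-\psi(s_0)].$$

Fix $0<m<1$, $0<\theta<1$ and $0<|u|<1$. Put $\sigma=\operatorname{sign}u$ and $T=-\frac12\ln|u|$. Consider the path

$$\rho(t)=\frac{\sigma\sinh2(T-t)+\theta\sinh2t}{\sinh2T},\qquad0\le t\le T, \tag{12}$$

which joins $\sigma$ to $\theta$ inside $[-1,1]$. Where $\rho(t)\ne0$, put $\lambda(t)=\lambda\big(\dot\rho/(2\rho),\,m|\rho|\big)$.

**Proposition 4.** *There are a number $h_u$ and a function $w_u\ge0$ on $(0,1)$ such that*

$$\int_0^TL(m\rho,m\dot\rho)\,dt=m\theta h_u-\Lambda_u(h_u), \tag{13}$$

$$\int_0^T\lambda(t)\varphi(|\rho(t)|)\,dt=\int_0^1w_u(v)\varphi(v)\frac{dv}v \tag{14}$$

*for every continuous $\varphi$ with $\varphi(v)=O(v^2)$. They have the following properties.*

1) *The function $w_u$ is finite and nonincreasing on $(\theta,1)$.*

2) *If $u<0$, then $h_u>0$, the function $w_u$ is finite and nonincreasing on $(0,1)$, and*
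$$w_u(\theta-)-w_u(\theta+)\ge h_u/\psi'(m\theta).$$

3) *If $u>\theta$, then $h_u<0$, $w_u=0$ on $(0,\theta)$, and*
$$w_u(\theta+)\le|h_u|/\psi'(m\theta).$$

## III. New approach and the divergence inequality

We move both arguments of the divergence at once. The second argument follows the natural noise path $\beta(t)=\sigma e^{-2t}$, which ends at $u$. The first follows the path (12), which is optimal for a Hamming sphere. The error made by using this path for another code is controlled by the entropy profile of that code.

**Proposition 5.** *If $X$ has full support, $0<m<1$, $0<\theta<1$ and $0<|u|<1$, then*

$$\frac1nD(P_\theta\|P_u)\le m\theta h_u-\Lambda_u(h_u)+\int_0^1w_u(v)\varphi(v)\frac{dv}v. \tag{15}$$

*Proof.* Let $\Phi(t)=D(P_{\rho(t)}\|P_{\beta(t)})$. This function is smooth, $\Phi(0)=0$, and $\Phi(T)=D(P_\theta\|P_u)$. Since $\dot\beta=-2\beta$,

$$\dot\Phi=2^{-n}\sum_{\boldsymbol y}\Big[\dot\rho\,(\partial_vg)_\rho\ln\frac{g_\rho}{g_\beta}+2\beta\,\frac{g_\rho}{g_\beta}(\partial_vg)_\beta\Big].$$

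Insert (9), and in the $i$th term average over $y_i$. Put

$$s_i=\rho\mu_{i,\rho}(Y_\rho),\qquad s_i'=\beta\mu_{i,\beta}(Y_\rho),\qquad \eta_i=\operatorname{artanh}s_i-\operatorname{artanh}s_i' .$$

Then

$$\dot\Phi=\sum_{i=1}^n\mathbf E\Big[\dot\rho\,\mu_{i,\rho}(Y_\rho)\,\eta_i+\frac{2s_i'(s_i-s_i')}{1-s_i'^2}\Big].$$

If $s=\tanh\alpha$ and $s'=\tanh(\alpha-\eta)$, then

$$\frac{2s'(s-s')}{1-s'^2}=\frac{2\sinh(\alpha-\eta)\sinh\eta}{\cosh\alpha}=1-\cosh2\eta+s\sinh2\eta .$$

So each term has the form maximized in (11). Where $\rho\ne0$, with $\kappa=\dot\rho/(2\rho)$, we obtain

$$\dot\Phi\le\sum_{i=1}^n\mathbf E\,L(s_i,2\kappa s_i).$$

Proposition 3 with $s_0=m|\rho|$ now gives

$$\frac{\dot\Phi}n\le L(m\rho,m\dot\rho)+\lambda(t)\varphi(|\rho|).$$

The path $\rho$ vanishes at most once. Integrating and using (13) and (14), we get (15). ▲

*Proof of Theorem 2.* The divergences, the number $m$ and the function $\Delta$ depend continuously on the parameters and on the law of $X$. Also, $\theta'$ ranges over a compact set. We may therefore assume that $\theta>0$, $u\ne0$, and that the law of $X$ has full support and is not uniform. Then $0<m<1$ in both parts.

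1) By (10), $\int_\theta^1\varphi\,dv/v=0$. By Proposition 2 there is $v_0\in(\theta,1]$ such that $\varphi\le0$ on $(0,v_0]$ and $\varphi>0$ on $(v_0,1]$. The weight $w_u$ is nonnegative everywhere and nonincreasing on $(\theta,1)$. Hence

$$\int_0^1w_u\varphi\,\frac{dv}v\le\int_\theta^1w_u\varphi\,\frac{dv}v\le w_u(v_0-)\int_\theta^1\varphi\,\frac{dv}v=0 .$$

Now (6) follows from (15) and (1).

To prove (7), let $K$ be the symmetric Markov operator of the channel $W_r$, where $r=\sqrt{u/\theta}$. Then $g_u=K^2g_\theta$. Write $\langle\cdot\rangle$ for the uniform average over $F^n$. Jensen's inequality gives

$$\langle g_\theta\ln g_u\rangle\ge\langle g_\theta\,K(\ln Kg_\theta)\rangle=\langle Kg_\theta\,\ln Kg_\theta\rangle\ge0 .$$

Therefore $D(P_\theta\|P_u)\le\langle g_\theta\ln g_\theta\rangle=n\ln2-H(Y_\theta)$.

2) Now (10), taken with lower limit $0$, gives $\int_0^1\varphi\,dv/v=0$. The same single-crossing argument shows that

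$$\int_0^1w\varphi\,\frac{dv}v\le0 \tag{16}$$

for every finite nonincreasing $w$ on $(0,1)$ for which the integral exists. For $u<0$ this applies to $w_u$ and gives (6).

If $\theta=a$, then (8) holds with $\theta'=\theta$. Let $\theta<a$, and consider the weight

$$w=h_bw_a+|h_a|w_b .$$

By Proposition 4 it is nonincreasing on $(0,\theta)$ and on $(\theta,1)$. At the point $\theta$,

$$w(\theta-)-w(\theta+)=|h_a|\,[w_b(\theta-)-w_b(\theta+)]-h_bw_a(\theta+)\ge0 .$$

So (16) applies to $w$. Put $D_u=D(P_\theta\|P_u)/n$. By (15),

$$h_bD_a+|h_a|D_b\le h_b[m\theta h_a-\Lambda_a(h_a)]+|h_a|\,[m\theta h_b-\Lambda_b(h_b)]. \tag{17}$$

Since $h_a<0$, the terms containing $\theta$ cancel, so we may replace $\theta$ on the right by any $\theta'$. By (1), the right side is then at most

$$h_b\Delta(a,\theta';m)+|h_a|\Delta(b,\theta';m).$$

We know that $\Delta(b,b;m)=0\le D_b\le\Delta(b,\theta;m)$. Choose $\theta'\in[b,\theta]$ with $\Delta(b,\theta';m)=D_b$. As $h_b>0$, inequality (17) gives $D_a\le\Delta(a,\theta';m)$. ▲

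## IV. Error probabilities and proof of Theorem 1

Let $A^k$ denote the Hamming $k$-neighborhood of a set $A\subseteq F^n$. We use the blowing-up lemma in the following form [20]. Suppose that $Q$ is a product measure, $Q(A)\ge\eta$, and $k\ge k_0=\sqrt{(n/2)\ln(1/\eta)}$. Then

$$Q(A^k)\ge1-e^{-2(k-k_0)^2/n}.$$

**Proposition 6.** *Fix $\eta>0$ and $|u|<1$. Let $X$ be uniform on a code $\mathcal C$. Suppose that $W_\theta(A|\bold x)\ge\eta$ and $W_u(A|\bold x)\le\varepsilon\le1$ for all $\bold x\in\mathcal C$. Then, uniformly in $\mathcal C$, $A$, $\theta$ and $\varepsilon$,*

$$D(P_\theta\|P_u)\ge(1-o(1))\ln(1/\varepsilon)-o(n).$$

*Proof.* Take $k=\lceil n^{2/3}\rceil$. Then $P_\theta(A^k)=1-o(1)$, while

$$P_u(A^k)\le\varepsilon\Big(\frac{1+|u|}{1-|u|}\Big)^k\sum_{l\le k}\binom nl=\varepsilon e^{o(n)} .$$

It remains to use the inequality $D(P\|Q)\ge P(B)\ln(1/Q(B))-\ln2$. ▲

**Converse part.** Let $(E_0,E_1)$ be achievable at rate $R$. Let $A_k$ be the set of outputs for which $\mathcal H_0$ is accepted when the message is $k$. By Markov's inequality, at least half of all words $\boldsymbol x$ satisfy

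$$W_a(A_{f(\boldsymbol x)}^c|\boldsymbol x)\le4\varepsilon_0,\qquad W_b(A_{f(\boldsymbol x)}|\boldsymbol x)\le4\varepsilon_1. \tag{18}$$

For such $\boldsymbol x$ and large $n$, the function $v\mapsto W_v(A_{f(\boldsymbol x)}|\boldsymbol x)$ takes the value $1/2$ somewhere in $[b,a]$. Its Lipschitz constant is at most $n/2$. Fix a grid in $[b,a]$ with mesh at most $1/(3n)$ and at most $6n+2$ points. At some grid point the function lies in $[1/3,2/3]$.

By the pigeonhole principle there are a message $k$, a grid point $\theta$ and a code $\mathcal C\subseteq f^{-1}(k)$ with

$$|\mathcal C|\ge\frac{2^n}{2M_n(6n+2)},$$

all of whose words satisfy (18) and $1/3\le W_\theta(A_k|\boldsymbol x)\le2/3$.

Let $X$ be uniform on $\mathcal C$. Apply Proposition 6 to $A_k^c$ and to $A_k$. We get

$$D(P_\theta\|P_a)\ge nE_0-o(n),\qquad D(P_\theta\|P_b)\ge nE_1-o(n), \tag{19}$$

and also

$$n\ln2-H(X)\le nR+o(n). \tag{20}$$

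1) *Case $b\ge0$.* Take $m$ from part 1 of Theorem 2. Then (6) and (19) give (2) up to $o(1)$. By (7) and (20),

$$nE_1-o(n)\le n\ln2-H(X)-n[c(m)-c(\theta m)]\le n[R-c(m)+c(\theta m)]+o(n),$$

which is (3) up to $o(1)$.

2) *Case $b<0$.* Take $m$ from part 2 of Theorem 2, so that $c(m)\le R+o(1)$. If $\theta\ge0$, then (8) and (19) give (2) up to $o(1)$, with $\theta'$ in place of $\theta$. If $\theta<0$, change the sign of the output and apply the same argument to the triple $(-b,-a,-\theta)$ in place of $(a,b,\theta)$.

In both cases we pass to a limit point of the parameters and use the continuity of $\Delta$.

**Direct part.** Let $\theta,m$ satisfy (2) and (3). Put $l=\lfloor n(1-m)/2\rfloor$ and $m_n=1-2l/n$. Choose

$$N=\Big\lceil n2^n\Big/\binom nl\Big\rceil=e^{nc(m)+o(n)}$$

independent uniform centers $\boldsymbol z_1,\dots,\boldsymbol z_N$. A given word has no center at distance exactly $l$ with probability at most $e^{-n}$. Since $2^ne^{-n}<1$, we can fix the centers so that every $\boldsymbol x$ has a center $\boldsymbol z_{k(\boldsymbol x)}$ with scalar product $(\boldsymbol x,\boldsymbol z_{k(\boldsymbol x)})=nm_n$.

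Given $X$, the statistic $S=(\boldsymbol z_{k(X)},Y)$ is a sum of independent terms. Under $W_u$ its log-moment generating function is $n\Lambda_u$, with $m_n$ in place of $m$. Since $b\le\theta\le a$, Chernoff's bound gives

$$\mathbf P_0\{S<n\theta m\}\le e^{-n\Delta(a,\theta;m)+o(n)},\qquad \mathbf P_1\{S\ge n\theta m\}\le e^{-n\Delta(b,\theta;m)+o(n)}. \tag{21}$$

If $b<0$, the helper sends $k(X)$, and the statistician accepts $\mathcal H_0$ when $S\ge n\theta m$.

If $b\ge0$, distribute the indices $1,\dots,N$ independently and uniformly among $\lfloor e^{nR}\rfloor$ bins. The helper sends the bin of $k(X)$. The statistician accepts $\mathcal H_0$ when this bin contains an index $k$ with $(\boldsymbol z_k,Y)\ge n\theta m$.

The bound (21) for $\varepsilon_0$ holds for every binning. The output $Y$ is uniform, so $\mathbf P\{(\boldsymbol z_k,Y)\ge n\theta m\}\le e^{-nc(\theta m)}$ for each fixed $k$. Averaged over the binning, the probability that an index other than $k(X)$ causes acceptance is therefore at most

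$$e^{-n[R-c(m)+c(\theta m)]+o(n)}. \tag{22}$$

By (3), some binning gives $\varepsilon_1\le e^{-nE_1+o(n)}$. Theorem 1 is proved. ▲

*Proof of Corollary 1.* For the lower bound, apply Theorem 1 with a rate slightly below $R$ and with $\theta$ close to $a$. In the third case of (4), interchange the hypotheses first. The result follows by continuity.

For the upper bound, let $\varepsilon_0\le\delta$. A fraction at least $(1-\delta)/4$ of all words satisfy

$$W_a(A_{f(\boldsymbol x)}|\boldsymbol x)\ge\frac{1-\delta}2,\qquad W_b(A_{f(\boldsymbol x)}|\boldsymbol x)\le\frac{4\varepsilon_1}{1-\delta}.$$

Let $X$ be uniform on the largest subset of these words with a common message. Then (20) holds, and Proposition 6 gives

$$D(P_a\|P_b)\ge(1-o(1))\ln(1/\varepsilon_1)-o(n).$$

Apply Theorem 2 with $\theta=a$ and $u=b$. In the first case of (4) use part 2. In the second use (6) and (7). In the third use (6) and the bound $H(Y_a)-H(X)\le nR+o(n)$. ▲

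*Proof of Corollary 2.* Suppose that (2) holds for the given pair with parameters $(\theta',m)$. By Proposition 1,

$$d(\theta'\|a)\ge d(\theta\|a),\qquad d(\theta'\|b)\ge d(\theta\|b).$$

These inequalities force $\theta'=\theta$, and then Proposition 1 forces $m=1$. For $b\ge0$, condition (3) becomes $R\ge\ln2-c(\theta)+d(\theta\|b)$, which is the first line of (5). For $b<0$ it becomes $R\ge\ln2$.

When both vectors are compressed, necessity follows from the symmetry between $X$ and $Y$. Sufficiency is trivial for $b<0$. For $b\ge0$ we use the scheme of [6]. Both encoders send syndromes with respect to one random parity-check matrix with $\lceil nR/\ln2\rceil$ rows. The statistician accepts $\mathcal H_0$ if the sum of the syndromes is the syndrome of a binary word of weight at most $\gamma n$. Then $\varepsilon_0\le e^{-nd(\theta\|a)}$, and the average of $\varepsilon_1$ is at most

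$$e^{-nd(\theta\|b)}+e^{-n[R-\ln2+c(\theta)]}.\qquad ▲$$

*Proof of Corollary 3.* By symmetry let $\theta\ge0$. Apply part 1 of Theorem 2 to the law of $X$ given $f(X)=k$, and denote its parameter by $m_k$. Expanding (1) at $h=0$ gives

$$\Delta(u,\theta;m_k)=\frac{m_k^2(u-\theta)^2}{2(1-\theta^2)}+o\big((u-\theta)^2\big),\qquad u\downarrow\theta .$$

So the conditional Fisher information is at most $nm_k^2/(1-\theta^2)$. The law of $f(X)$ does not depend on $\theta$, so the total information is the average of the conditional ones. Next,

$$n\,\mathbf E[c(m_{f(X)})-c(\theta m_{f(X)})]=H(Y|f(X))-H(X|f(X))\le H(f(X))\le nR .$$

The function

$$c(x)-c(\theta x)=\sum_{l\ge1}\frac{(1-\theta^{2l})x^{2l}}{2l(2l-1)}$$

is increasing and convex in $x^2$. Hence $\mathbf E\,m_{f(X)}^2\le m^2$, which proves the upper bound.

For the lower bound take $0<m'<m$. If $\theta>0$, take $0<\theta'<\theta$ with $c(m')-c(\theta'm')<R$, and use the binned encoder of the direct part with parameters $(\theta',m')$. If $\theta=0$, then $c(m')<R$, and the index is sent without binning.

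Let $\hat S$ be the largest value of $(\boldsymbol z_k,Y)$ over the indices consistent with the message. By (21) and (22), for a suitable binning, $\hat S=S$ outside an event of exponentially small probability. The statistic $S$ has mean $n\theta m'_n$ and variance $n(1-\theta^2)$. Both statistics, and the score function of $(X,Y)$, are $O(n)$. Therefore

$$\frac{d}{d\theta}\mathbf E\hat S=nm'(1+o(1)),\qquad \operatorname{Var}\hat S=n(1-\theta^2)(1+o(1)).$$

The Cramér–Rao inequality gives $J_n\ge(1+o(1))\,nm'^2/(1-\theta^2)$. Let $m'\to m$. ▲

## APPENDIX

*Proof of Proposition 3.* For $s=\tanh\alpha$ we have $\cosh2h-s\sinh2h=\cosh(2h-\alpha)/\cosh\alpha$. So the maximum in (11) is attained at the single point

$$h=\frac{\alpha+z}2,\qquad\text{where }\ \sinh z=\frac\xi2\cosh\alpha. \tag{A.1}$$

Let $s>0$ and $\xi=2\kappa s$, so that $\sinh z=\kappa\sinh\alpha$. Note that $\psi'(s)=\alpha+\sinh\alpha\cosh\alpha$. Differentiating at the maximizer gives

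$$\frac d{ds}L(s,2\kappa s)=2\kappa h+\sinh2h=\kappa\psi'(s)+B,\qquad B=\kappa z+\sinh\alpha\cosh z .$$

Thus the slope of $L(s,2\kappa s)$ with respect to $\psi(s)$ is

$$\lambda(\kappa,s)=\kappa+\frac{\kappa z+\sinh\alpha\cosh z}{\alpha+\sinh\alpha\cosh\alpha}. \tag{A.2}$$

Regard $B$ and $\psi'$ as functions of $x=\sinh\alpha$. Both vanish at $x=0$, and

$$\frac{dB}{dx}=\frac{1+\kappa^2+2\kappa^2x^2}{\sqrt{1+\kappa^2x^2}},\qquad\frac{d\psi'}{dx}=2\sqrt{1+x^2}.$$

The square of the ratio of these derivatives is

$$\kappa^2+\frac{(1-\kappa^2)^2}{4(1+\kappa^2x^2)(1+x^2)} .$$

So the ratio is nonincreasing in $x$ and is at least $|\kappa|$. The quotient $B/\psi'$ is a weighted mean of this ratio over $[0,x]$, and therefore has the same two properties.

Hence $\lambda\ge0$, and $L(s,2\kappa s)$ is a concave function of $\psi(s)$. The required inequality is the tangent inequality at $s_0$. It extends to $s\le0$ by continuity and evenness. ▲

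*Proof of Proposition 4.* Put $s=m\rho(t)$ and $\xi=\dot s$, and define $\alpha,z,h$ as functions of $t$ by (A.1). We have $\dot\alpha=\dot s\cosh^2\alpha$ and $\ddot s=4s$. Differentiating (A.1), we obtain

$$\dot\alpha=2\sinh z\cosh\alpha,\qquad\dot z=2\sinh\alpha\cosh z,\qquad\dot h=\sinh2h. \tag{A.3}$$

Consequently,

$$L(s,\dot s)=\frac d{dt}(hs-\ln\cosh h),\qquad\frac d{dt}\tanh h=2\tanh h .$$

Put $h_u=h(T)$. Then $\tanh h(0)=|u|\tanh h_u$. The identity $1\pm\tanh h=e^{\pm h}/\cosh h$ now gives

$$\Lambda_u(h_u)=\ln\cosh h_u+\sigma mh(0)-\ln\cosh h(0).$$

Since $s(0)=\sigma m$ and $s(T)=m\theta$, this proves (13).

By (A.3), the ratio $\cosh z/\cosh\alpha$ is constant along the path. Hence $\zeta=|z|$ is a function of $v=|\rho|$ alone. From now on write $\alpha=\operatorname{artanh}(mv)$. Put

$$G(\alpha,\zeta)=\zeta+\sinh^2\alpha\coth\zeta,\qquad \omega(v)=\frac{G(\alpha,\zeta)-G(\alpha,\alpha)}{2G(\alpha,\alpha)} .$$

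Note that $G(\alpha,\alpha)=\psi'(mv)$. For $\kappa=\dot\rho/(2\rho)$ we have $|\kappa|=\sinh\zeta/\sinh\alpha$ and $|dv|/v=2|\kappa|\,dt$. Therefore (A.2) gives

$$\lambda(t)\,dt=\begin{cases}\omega(v)\,|dv|/v,&\text{while }|\rho|\text{ decreases},\\ (\omega(v)+1)\,|dv|/v,&\text{while }|\rho|\text{ increases}.\end{cases}$$

For $u>0$ the path $\rho$ is positive and strictly convex. For $u<0$ it is strictly increasing. In both cases $|\rho|$ decreases from $1$ to some $v_*\le\theta$ and then, if $v_*<\theta$, increases to $\theta$. For $u<0$ we have $v_*=0$.

The function $\lambda(t)$ is continuous where $\rho\ne0$, and it is $O(\rho^{-2})$ near a zero of $\rho$. So the integral in (14) converges, and (14) holds with

$$w_u=\omega\ \text{ on }(\theta,1),\qquad w_u=2\omega+1\ \text{ on }(v_*,\theta),\qquad w_u=0\ \text{ on }(0,v_*). \tag{A.4}$$

We show that $\omega$ is nonnegative and nonincreasing on $(v_*,1)$. First,

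$$\frac{\partial G}{\partial\zeta}=1-\frac{\sinh^2\alpha}{\sinh^2\zeta}, \tag{A.5}$$

so $G(\alpha,\zeta)$ is smallest at $\zeta=\alpha$. Hence $\omega\ge0$.

Next, along the path $d\zeta/d\alpha=r$, where $r=\tanh\alpha\coth\zeta>0$. We have

$$\frac{\partial G}{\partial\alpha}=2r\cosh^2\alpha,\qquad\frac{\partial G}{\partial\zeta}=(1-r^2)\cosh^2\alpha,\qquad\frac d{d\alpha}G(\alpha,\alpha)=2\cosh^2\alpha .$$

Therefore

$$\frac d{d\alpha}\,[G(\alpha,\zeta)-G(\alpha,\alpha)]=-(r-1)^2(r+2)\cosh^2\alpha\le0 .$$

The numerator of $\omega$ is thus nonnegative and nonincreasing, while its denominator increases. This proves property 1.

For the remaining properties take $\alpha,\zeta$ at $v=\theta$.

If $u<0$, then $z(T)>0$, so $h_u=(\alpha+\zeta)/2>0$. By (A.4), $w_u$ is nonincreasing on $(0,1)$, and its jump at $\theta$ is

$$\omega(\theta)+1=\frac{G(\alpha,\zeta)+G(\alpha,\alpha)}{2\psi'(m\theta)}\ge\frac{\zeta+\alpha}{2\psi'(m\theta)}=\frac{h_u}{\psi'(m\theta)} .$$

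This is property 2.

If $u>\theta$, then (12) gives

$$\dot\rho+2\rho=\frac{4u(\theta-u)}{1-u^2}\,e^{2t}<0 .$$

Hence $v_*=\theta$ and $\kappa<-1$. So $\zeta>\alpha$ and $h_u=(\alpha-\zeta)/2<0$. By (A.5), $\partial G/\partial\zeta\le1$, and therefore

$$w_u(\theta+)=\omega(\theta)\le\frac{\zeta-\alpha}{2\psi'(m\theta)}=\frac{|h_u|}{\psi'(m\theta)} .$$

This is property 3. ▲
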